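\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{RP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hl}{\tilde\Lambda}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\sgn}{sign}

\title{Real algebraic boundaries that are not links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a compact real algebraic set of dimension three that
bounds, and on which every additive obstruction to being a link
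vanishes, but that is not the link of a point in any real algebraic or
arc-symmetric set. Hence, from dimension four on, no system of
characteristic numbers describes the local topology of real algebraic
sets. This answers a question of McCrory and Parusi\'nski.
The example is detected by a non-additive obstruction. We show that it
is the only obstruction to prescribing the signs of polynomials around
a singular point of a real surface, and that it decides the link
problem for an infinite family of three-dimensional sets. We also
extend to singular surfaces the restrictions on chord diagrams found by
Ghys and Simon.
\end{abstract}
\maketitle

In 1971 Sullivan \cite{sullivan} proved that the link of a point in a
real algebraic set has even Euler characteristic. In dimension at most
two there is no other restriction on the topology
\cite{benedettidedo,akbook}. In 1981 Akbulut and King
\cite{akisolated} showed that a closed smooth manifold is the link of
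an isolated singularity exactly when it bounds. In 1992 they settled
dimension three \cite{akbook}: a real algebraic set of dimension at
most two is a link exactly when five numbers modulo $2$ vanish. In all
these cases, being a link is a matter of cobordism. The program of
Akbulut and King seeks such characteristic numbers in every dimension,
see \cite{akbulut}. For three-dimensional links McCrory and
Parusi\'nski \cite{mp2} found $2^{43}-43$ independent numbers, and
Previte \cite{previte} gave necessary conditions and, separately,
sufficient ones. In \cite[Section 5]{mp3} McCrory and Parusi\'nski
ask whether a compact real algebraic set of dimension three on which
their numbers vanish is a link.

In this paper we show that the answer is no, and that adding further
numbers cannot help. We construct compact real algebraic sets $L$ and
$L'$ of dimension three such that \emph{$L'$ and $L\sqcup L'$ are
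links, $L$ bounds, and $L$ is not a link}, theorem \ref{main}. Every
invariant that is additive under disjoint union and zero on links is
therefore zero on $L$. By the theorem of Akbulut and King, three is the
least dimension in which this can happen. The cone on $L$ is not even
homeomorphic to the germ of an arc-symmetric set. So it occurs in none
of the constructible categories of Parusi\'nski \cite{parusinski},
although it is Euler and embeds in a real algebraic germ of the same
dimension.

Our argument rests on one difference between cobordisms and
singularities. A cobordism may contain local types that are absent from
its boundary. The resolution of a singular point may not, since every
region adjacent to the exceptional divisor can be seen from the link.
Consider finitely many polynomials on a surface germ. At a crossing of
the resolution their four sign vectors form a parallelogram, and all
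four must occur on the link. Thus the link is homologous to zero in a
complex built only from the sign vectors that it carries. This complex
changes when a component is added to the link, which is why the
obstruction is not additive.

Section \ref{prelim} collects what we need on constructible functions.
The obstruction is defined in section \ref{curves}. In section
\ref{surfaces} we prove that it is necessary and sufficient for the
realization of a sign pattern on a real algebraic surface germ, theorem
\ref{signs}. Signs of polynomials are not topological data, but in
section \ref{encoding} we show that five of them can be recorded in the
topology of a four-dimensional set. This gives a family of
three-dimensional algebraic sets for which we decide exactly which
members are links, theorem \ref{family}. The main theorem follows in
section \ref{boundaries}. We do not obtain a characterization of all
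three-dimensional links.

Several ingredients come from earlier work. The operations on
constructible functions are those of \cite{mp1,mp2}. The congruence at a
crossing is the simplest case of the fan criterion of Becker and
Br\"ocker \cite{beckerbrocker}, see also \cite{bonnard1}. Realizing a
link by collapsing a spine is the method of \cite{akisolated}. Our basic
sign pattern is the pentagonal chord diagram, which Ghys and Simon
\cite{ghyssimon} showed to be impossible at a point of the plane. We need
to exclude it on every singular surface, whatever its resolution, and we
do so for all their forbidden diagrams in corollary \ref{chords}.

\smallskip \emph{Notation and terminology.} A space ``is a link'' if it
is homeomorphic to the link of a point in a real algebraic set.
Homeomorphisms need not be semi-algebraic. The open cone on $L$ is
denoted by $cL$ and its vertex by $v$. As in \cite{parusinski}, a
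semi-algebraic set $X\subset\proj^N$ is ``arc-symmetric'' if every
analytic arc that lies in $X$ for small $t<0$ lies in $X$ for small
$t>0$. Real algebraic sets are arc-symmetric.

\bigskip
\section{Constructible functions and gluing}\label{prelim}
\medskip

A \emph{constructible function} on a semi-algebraic set is an
integer-valued function that takes finitely many values and has
semi-algebraic level sets. Its \emph{half-link} is
$$
\hl\varphi(x)=\frac12\int_{S(x,\varepsilon)}\varphi\,d\chi ,
$$
where $S(x,\varepsilon)$ is a small sphere and an open $k$-cell has
measure $(-1)^k$. This operator is topologically invariant: if $h$ is a
homeomorphism of locally compact semi-algebraic sets and both $\varphi$
and $\varphi\circ h$ are constructible, then
\begin{equation}\label{invariance}
\hl(\varphi\circ h)=(\hl\varphi)\circ h ,
\end{equation}
see \cite[Appendix A.7]{mp1} and \cite[Section 4]{mp3}.

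We use the following properties of Nash constructible functions. For
(i) and (ii) see \cite[Section 5]{mp1} and
\cite[Theorem 4.3]{parusinski}, and for (iii) see \cite{bonnard2}.

\begin{thm}\label{nash}
Let $M$ be a compact real algebraic set. The Nash constructible
functions on $M$ form a ring $\NN(M)$ of constructible functions with
the following properties.
\begin{enumerate}
\item[(i)] It contains $\one_X$ for every arc-symmetric $X\subset M$.
Pull-back by a regular map preserves Nash constructibility.
\item[(ii)] If $\varphi\in\NN(M)$ then $\hl\varphi\in\NN(M)$. In
particular $\hl\varphi$ is integer-valued.
\item[(iii)] Its elements are the finite sums of signs of
semi-algebraic arc-analytic functions.
\end{enumerate}
\end{thm}

A reader interested only in algebraic sets may use sums of signs of
polynomials instead, by \cite{mp1,szafraniec}. As observed in
\cite{mp2}, property (iii) gives one more operation. If
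$\varphi=\sum s_i$ is a sum of signs, then modulo $2\NN(M)$ we have
$\varphi^4\equiv\sum s_i^4=\sum s_i^2\equiv\varphi^2$. Hence
\begin{equation}\label{P}
\varphi\in\NN(M)\ \Longrightarrow\ \tfrac12(\varphi^4-\varphi^2)\in\NN(M).
\end{equation}

\begin{lem}\label{corner}
Let $M$ be a compact nonsingular real algebraic surface and $D\subset M$
a union of nonsingular algebraic curves with normal crossings. Let
$\varphi\in\NN(M)$ be locally constant on $M\setminus D$. Then the values
of $\varphi$ on the two sides of an arc of $D$ have the same parity, and
the sum of its values on the four quadrants at a crossing is divisible
by $4$.
\end{lem}

\begin{proof}
Multiplying by $\one_{M\setminus D}$, we may suppose that $\varphi=0$ on
$D$. On an arc of $D$ with adjacent values $\varphi_1,\varphi_2$ we have
$\hl\varphi=-\frac12(\varphi_1+\varphi_2)$, and this is an integer. Let
$D_1$ be one of the two curves through a crossing. The half-link of
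$\one_{D_1}\hl\varphi$ at the crossing equals
$-\frac14(\varphi_1+\varphi_2+\varphi_3+\varphi_4)$, where the
$\varphi_i$ are the four values. This is an integer too.
\end{proof}

The next lemma is the blowing down of \cite[Section II.6]{akbook}. We
include the proof because we need to keep track of some functions.

\begin{lem}\label{gluing}
Let $X,Y$ be compact real algebraic sets, $A\subset X$ an algebraic
subset and $f:A\to Y$ a regular map. Let $p:X\to\R^k$ and $q:Y\to\R^k$ be
regular, with $p=q\circ f$ on $A$. Then there is a regular map from
$X\sqcup Y$ to a compact real algebraic set $Z$ that induces a
homeomorphism $X\cup_fY\to Z$, and $p\cup q$ is regular on $Z$.
\end{lem}

\begin{proof}
We may suppose that $X$ lies in a unit sphere, that
$Y=\{r=0\}\subset\R^l$, and that $q$ is given by the first $k$
coordinates. Extend $f$ to a regular map $F:X\to\R^l$ whose first $k$
coordinates are $p$. Write $A=X\cap\{h=0\}$. Let $Z$ be the set of
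$(y,\zeta,\eta,\xi)$ such that
$$
\eta=r(y)^2+\zeta^2,\qquad |\xi|^2=\eta^2,
$$
and such that, if $\eta\ne0$, the point $x=\xi/\eta$ lies in $X$ and
satisfies $y=F(x)$, $\zeta=h(x)$. The last condition becomes polynomial
after clearing denominators and multiplying by $\eta$. The part
$\{\eta=0\}$ of $Z$ is $Y\times0$. Put $\eta(x)=r(F(x))^2+h(x)^2$. The map
$x\mapsto(F(x),h(x),\eta(x),\eta(x)x)$ equals $f$ on $A$ and sends
$X\setminus A$ bijectively onto the part $\{\eta\neq0\}$. The lemma
follows by compactness.
\end{proof}

\bigskip
\section{Signed curves}\label{curves}
\medskip

\begin{defn}
A \emph{signed curve} with $m$ signs is a closed $1$-manifold $\Gamma$
with a finite set of points, the \emph{walls}, and a \emph{label}
$\epsilon\in\Z_2^m$ on each component of their complement. The labels on
the two sides of a wall are required to be different. We denote by
$P(\Gamma)\subset\Z_2^m$ the set of labels that occur.
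\end{defn}

Functions $g_1,\dots,g_m$ on a closed $1$-manifold define a signed curve
if each has finitely many zeros and changes sign at all of them. We put
$\epsilon_i=1$ where $g_i>0$ and $\epsilon_i=0$ where $g_i<0$. Every signed
curve arises in this way from polynomials with simple zeros on a union
of round circles.

For $P\subset\Z_2^m$ let $C(P)$ be the $\Z_2$-vector space generated by
symbols $[a,b]$, $a,b\in P$, with $[a,b]=[b,a]$ and $[a,a]=0$. A
\emph{square in $P$} is a sequence $(a,b,c,d)$ of elements of $P$ with
$a+b+c+d=0$. Its boundary is
$$
\partial(a,b,c,d)=[a,b]+[b,c]+[c,d]+[d,a].
$$
If two entries of a square are equal then so are the other two, and the
boundary is zero. We call a square \emph{proper} if its entries are
distinct.

\begin{defn}
Let $z(\Gamma)$ be the sum, over the walls of $\Gamma$, of the symbols
$[a,b]$ formed by the two adjacent labels. The \emph{obstruction}
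$\ob(\Gamma)$ is the class of $z(\Gamma)$ in $C(P(\Gamma))$ modulo the
boundaries of squares in $P(\Gamma)$.
\end{defn}

It is essential that only squares in $P(\Gamma)$ are allowed. Clearly the
vanishing of $\ob(\Gamma)$ is not affected by applying a linear
automorphism of $\Z_2^m$ to the labels.

Let $\Pi$ be the signed curve defined on the unit circle by
\begin{equation}\label{pentagon}
g_j=x_1\cos\frac{2\pi j}5+x_2\sin\frac{2\pi j}5-\frac12,
\qquad j\in\Z/5 .
\end{equation}
The arc $\{g_j>0\}$ meets only the two neighbouring arcs. So, if
$e_1,\dots,e_5$ is the standard basis of $\Z_2^5$, the ten labels of $\Pi$
are, in cyclic order,
$$
e_1,\ e_1+e_2,\ e_2,\ e_2+e_3,\ \dots,\ e_5,\ e_5+e_1 .
$$
Let $O$ be a circle without walls and with label $0$.

\begin{prop}\label{compute}
We have $\ob(\Pi)\ne0$, while $\ob(O)=0$ and $\ob(\Pi\sqcup O)=0$.
\end{prop}

\begin{proof}
Consider four distinct labels of $\Pi$ with sum zero. An even number of
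them are basis vectors. Four distinct $e_j$ do not have sum zero, and
neither do four distinct $e_j+e_{j+1}$. So two are of each kind, and the
four labels form one of the five sets
$$
Q_j=\{e_{j-1},\ e_{j-1}+e_j,\ e_j+e_{j+1},\ e_{j+1}\}.
$$
Two different sets $Q_j$ have exactly one element in common. Let
$T=\{e_1,e_1+e_2,e_3\}\subset Q_2$. Define a linear form $\omega$ on
$C(P(\Pi))$ by $\omega[a,b]=1$ if $a,b$ are distinct elements of $T$, and
$\omega[a,b]=0$ otherwise. A square with entries $Q_2$, in any order, has
exactly two sides in $T$. The other proper squares have none. Thus
$\omega$ vanishes on all boundaries. The only wall of $\Pi$ with both
labels in $T$ is $[e_1,e_1+e_2]$, so $\omega(z(\Pi))=1$.

We have $z(O)=0$. Finally, $0\in P(\Pi\sqcup O)$ and
$$
z(\Pi\sqcup O)=\sum_{j\in\Z/5}\partial(0,\ e_j,\ e_j+e_{j+1},\ e_{j+1}).
\qedhere
$$
\end{proof}

\bigskip
\section{Signs at a singular point of a surface}\label{surfaces}
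\medskip

\begin{thm}\label{signs}
For a signed curve $\Gamma$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] There are a compact real algebraic set $V$, a point $x\in V$
and regular functions $g_1,\dots,g_m$ on $V$ that define $\Gamma$ on the
link of $x$.
\item[(ii)] $\ob(\Gamma)=0$.
\end{enumerate}
\end{thm}

We shall need the necessity of (ii) in a stronger form. A \emph{sector}
of $c\Gamma$ is a component of the complement of the vertex and of the
rays over the walls. It carries a label.

\begin{prop}\label{necessary}
Let $X\subset\proj^N$ be locally compact and arc-symmetric, $x\in X$, and
$\psi,\Phi_1,\dots,\Phi_m\in\NN(\proj^N)$. Suppose that the subset of $X$
on which $\psi$ is odd has dimension at most $2$ near $x$, and let $V$ be
the closure of its two-dimensional part. Suppose that there are a signed
curve $\Gamma$, a homeomorphism of germs $(c\Gamma,v)\to(V,x)$ and integers
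$c_j$ such that
\begin{equation}\label{mod4}
\Phi_j\equiv c_j+2\epsilon_j\pmod 4,\qquad j=1,\dots,m,
\end{equation}
on the image of every sector with label $\epsilon$. Then $\ob(\Gamma)=0$.
\end{prop}

\begin{proof}
Multiply $\psi$ by $\one_X$, and let $Z$ be the Zariski closure of a small
representative of $V$. By resolution of singularities \cite{hironaka}
there are a compact nonsingular surface $M$, a regular map $\pi:M\to Z$
and an algebraic curve $\Delta\subset Z$ through $x$ such that:
\begin{itemize}
\item $D=\pi\inv(\Delta)$ is a union of nonsingular curves with normal
crossings, and $\pi\inv(x)$ is a union of some of these curves;
\item $\pi:M\setminus D\to Z\setminus\Delta$ is an isomorphism;
\item $\psi$ and the $\Phi_j$ are locally constant on $Z\setminus\Delta$.
\end{itemize}
By lemma \ref{corner} the parity of $\psi\circ\pi$ does not change across
$D$. Let $W$ be the union of the connected components of $M$ on which it
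is odd off $D$, and let $E=W\cap\pi\inv(x)$. Over a small neighbourhood of
$x$, the map $\pi:W\setminus D\to V\setminus\Delta$ is a homeomorphism, and
$\pi$ has finite fibres on $W\setminus E$.

By \eqref{mod4}, each component of $W\setminus D$ adjacent to $E$ receives
a label, and this label belongs to $P(\Gamma)$. At a crossing of $D$ that
lies on $E$, lemma \ref{corner} and \eqref{mod4} show that the four
labels, in cyclic order, form a square. Add the boundaries of all these
squares. Each half-branch of $D$ at one of these crossings contributes
the symbol $[a,b]$ of its two sides. An arc of $E$ between consecutive
crossings has two ends, so its contributions cancel. What remains is the
sum of the symbols of the half-branches of $D\setminus E$ that end on $E$.

These half-branches map onto the half-branches of $\Delta\cap V$ at $x$,
and their sides correspond bijectively. Since $V\setminus x$ is a
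topological surface near $x$, each half-branch of $\Delta\cap V$ has
exactly two sides. It is therefore the image of exactly one half-branch
of $D\setminus E$. The images of the rays over the walls form the set on
which $(\Phi_j)$ modulo $4$ is not locally constant on $V\setminus x$, so
they are among the half-branches of $\Delta\cap V$. Each of the others has
equal labels on its two sides and contributes zero. Thus our sum of
boundaries is $z(\Gamma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{signs}]
That (i) implies (ii) follows from proposition \ref{necessary} with
$X=V$, $\psi=\one_V$ and $\Phi_j=\one_V(1+\sgn g_j)$, after writing the
$g_j$ as restrictions of regular functions on $\proj^N$. Suppose now that
$\ob(\Gamma)=0$, and put $P=P(\Gamma)$.

\smallskip
\emph{Step 1: a surface with labels in $P$.}
Call $a+b$ the \emph{direction} of $[a,b]$. Opposite sides of a square
have the same direction. Hence each direction occurs at an even number of
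walls, and we may group the walls in pairs $[a,b]$, $[c,d]$ of equal
direction. Each pair gives a square $(a,b,c,d)$ in $P$. If the two symbols
coincide we take the order $(a,b,a,b)$. Then adjacent entries are always
distinct.

Represent a square by a disc cut by two diameters into four labelled
quadrants. Start from $\Gamma\times[0,1]$, with the labels of $\Gamma$ and
with a vertical segment over each wall. For each pair of walls attach its
disc to $\Gamma\times1$ by two bands, so that one diameter is joined to the
two segments and the labels match. A band is twisted when the labels
require it. The other diameter has two free ends, with symbols $[b,c]$
and $[d,a]$.

The sum of the symbols of all free ends differs from $z(\Gamma)$ by
boundaries. It is therefore a sum of boundaries of proper squares in $P$.
Add one disc for each of these. Now every symbol occurs at an even number
of free ends, and we join equal ones in pairs by bands. Each boundary
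circle not in $\Gamma\times0$ has a constant label. Cap it with a disc.

We have obtained a compact surface $W$ with boundary $\Gamma$. It contains
a union $H$ of disjoint arcs that join the walls in pairs, and a union $E$
of immersed closed curves. Each arc of $H$ crosses $E$ exactly once. The
components of $W\setminus(H\cup E)$, which we call \emph{regions}, have
labels in $P$, and the direction is constant along each arc and each
curve. Every element of $P$ is the label of a region that meets $\Gamma$.
After joining regions with equal labels by tubes, we may thus suppose
that every region meets $\Gamma$.

\smallskip
\emph{Step 2: a spine.}
Let $\alpha$ be an arc of $\Gamma$ between consecutive walls. Prolong it at
both ends along $H$ up to $E$, and draw a parallel arc just inside its
region, with endpoints on $E$. If $\alpha$ is a circle without walls, draw
a parallel circle. In both cases we cut off a \emph{collar piece}
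$\alpha\times[0,1)$. Cut what is left of the regions into open discs by
further disjoint arcs, with endpoints on $E$ or on the parallel circles.
Now replace each arc drawn in this step by the boundary of a thin
neighbourhood of a slightly longer arc. This only creates some more
discs. We get a union $A$ of closed curves, disjoint from $H$, across which
the labels do not change. The complement of $H\cup E\cup A$ consists of the
collar pieces and of open discs.

Each region is connected and contains a collar piece. So in the graph
whose vertices are the pieces and whose edges are the arcs of $A$, we can
choose a forest in which every disc is connected to exactly one collar
piece. For each edge of the forest blow up one point of the corresponding
arc, and replace $A$ by its strict transform. In the blowing-up of the
plane at the origin, the complement of the strict transform of a line
through the origin consists of the two open half-planes glued along an
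open interval. Thus each blowing-up joins two pieces along an interval,
and all the discs are absorbed by the collar pieces. For $S=E\cup A$ we now
have
\begin{equation}\label{collar}
W\setminus S\cong\Gamma\times[0,1),
\end{equation}
compatibly with walls and labels. Finally blow up the points at which a
curve of $S$ crosses itself, and add the exceptional curves to $S$. Then
all the curves are embedded, and \eqref{collar} still holds.

\smallskip
\emph{Step 3: algebraization.}
Let $B$ be the double of $W$. It carries finitely many embedded circles in
general position, coming from $H$ and from the two copies of $S$. By the
relative Nash theorem \cite{akrelative} we may suppose that $B$ and all
these circles are nonsingular real algebraic sets.

Let $D_i$ be the union of the circles across which $\epsilon_i$ changes.
There is a smooth function, positive where $\epsilon_i=1$ and negative
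where $\epsilon_i=0$, that is everywhere a local generator of the ideal of
$D_i$. Write it as a combination, with smooth coefficients, of polynomials
vanishing on $D_i$, and approximate the coefficients by polynomials. This
multiplies the function by a factor close to $1$. So we get a polynomial
$g_i$ with the same signs.

Let $\rho$ be a polynomial whose zero set on $B$ is one copy of $S$. By
lemma \ref{gluing}, $V=B/S$ is a real algebraic set on which the functions
$\rho^2g_i$ are regular. By \eqref{collar} they define $\Gamma$ on the link
of the point $S/S$.
\end{proof}

\bigskip
\section{Recording signs in the topology}\label{encoding}
\medskip

\subsection{The construction}
Let $C=\{(u,w)\in\R^2;\ u^2+w^2=1\}$ and $o=(0,1)\in C$. Let $B$ be a space
with five continuous functions $g_1,\dots,g_5$. Put
$$
B_1=\{(b,y)\in B\times\R;\ y^2=g_1(b)\},\qquad B_2=\dots=B_7=B,
\qquad N_i=B_i\times C .
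$$
We define finite maps $K_i\to N_i$. Below, braces denote the subset of
$N_i\times\R$ or $N_i\times\R^2$ given by the equations in the new
variables $y,z$.
\begin{align*}
K_1&=\emptyset, & K_5&=N_5\sqcup\{y^2=g_5,\ z^2=u\},\\
K_2&=\{y^2=g_2\}, & K_6&=N_6\sqcup\{z^2=u\},\\
K_3&=\{y^2=g_3,\ z^2=u\}, & K_7&=\emptyset.\\
K_4&=N_4\sqcup\{y^2=g_4\}, &&
\end{align*}

\begin{defn}
Attach each $N_i$ to $B$ by the projection $B_i\times o\to B$, and call the
result $N$. Then attach each $K_i\times C$ to $N$ by the map
$K_i\times o\to N_i\to N$. We denote the resulting space by $G(B)$.
\end{defn}

There is a projection $G(B)\to B$, and the construction commutes with
restriction to subsets of $B$. Up to homeomorphism over $B$, the space
$G(B)$ depends only on the signs of the $g_i$, because $\{y^2=g\}$ consists
of two copies of $\{g\ge0\}$ glued along $\{g=0\}$. If $B$ is a compact real
algebraic set and the $g_i$ are regular, then by lemma \ref{gluing} $G(B)$
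is a compact real algebraic set and its projection is regular. In
particular, every nonempty signed curve $\Gamma$ with five signs gives a
compact real algebraic set $G(\Gamma)$ of dimension three.

\begin{thm}\label{family}
For a signed curve $\Gamma$ with five signs the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $G(\Gamma)$ is a link.
\item[(ii)] The germ $(cG(\Gamma),v)$ is homeomorphic to a germ of a
locally compact arc-symmetric set.
\item[(iii)] $\ob(\Gamma)=0$.
\end{enumerate}
\end{thm}

\subsection{Recovering the signs}
Consider the polynomials
$$
F_1=t,\quad F_2=t^2,\quad F_3=t^3,\quad
F_4=\tfrac12(t^4-t^2),\quad F_5=tF_4 .
$$
On a locally compact semi-algebraic set $X$ define
\begin{equation}\label{functions}
\varphi=\hl\one_X,\qquad \Phi_j=\hl\big(F_j(\varphi)\big),\qquad
\psi=\Phi_1\Phi_2-\Phi_3 .
\end{equation}
By \eqref{invariance} these functions are preserved by homeomorphisms. If
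$X$ is arc-symmetric then, by theorem \ref{nash} and \eqref{P}, they are
restrictions of Nash constructible functions.

\begin{lem}\label{recover}
Let $X=cG(\Gamma)$. The function $\psi$ is odd on all sectors of
$c\Gamma\subset X$. Outside $c\Gamma$ it is even, except on a set of
dimension at most one. There are integers $c_j$ and a matrix
$A\in GL_5(\Z_2)$ such that on a sector with label $\epsilon$
$$
\Phi_j\equiv c_j+2(A\epsilon)_j\pmod 4,\qquad j=1,\dots,5 .
$$
\end{lem}

\begin{proof}
We have $X\setminus v=G(B)$, where $B=\Gamma\times(0,1)$. We take functions
$g_i$ with simple zeros, so that the $N_i$ and $K_i$ are three-dimensional
manifolds. The complement of $N$ is a four-dimensional manifold, on which
$\varphi=0$. At a generic point of $N_i$ with $d$ preimages in $K_i$, the
link is a $2$-sphere with $2d$ three-dimensional balls attached. So there
$$
\varphi=1-d .
$$
Since $F_j(0)=0$, the functions $F_j(\varphi)$, $\Phi_j$ and $\psi$ vanish
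off $N$. At a generic point of $N_i$ we have $\Phi_j=F_j(\varphi)$, and hence
$\psi=0$.

Stratify $N$ so that $\varphi$ is constant on strata. Along a
two-dimensional stratum, $N$ is a union of three-dimensional half-spaces,
the \emph{pages}. The link in $N$ of a point of the stratum is a circle
with one open disc for each page. The circle has Euler characteristic
zero, so
\begin{equation}\label{pages}
\Phi_j=\frac12\sum_{\text{pages}}F_j(\varphi).
\end{equation}
A two-dimensional stratum outside $B$ lies in one manifold $N_i$ and has
two pages. The parity of $d$ is generically constant on $N_i$, so the
values $a,b$ of $\varphi$ on these pages have the same parity. By
\eqref{pages},
$$
\psi=-(a+b)\Big(\frac{a-b}2\Big)^2 ,
$$
which is even.

Now take a point of a sector with label $\epsilon$. There are $4\epsilon_1$
pages from $N_1$, each with $\varphi=1$. Each of the other $N_i$ gives two
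pages, on which $\varphi$ takes the following values.
$$
\begin{array}{c|cccccc}
 & N_2&N_3&N_4&N_5&N_6&N_7\\ \hline
u<0&1-2\epsilon_2&1&-2\epsilon_4&0&0&1\\
u>0&1-2\epsilon_2&1-4\epsilon_3&-2\epsilon_4&-4\epsilon_5&-2&1
\end{array}
$$
Here $\epsilon_i$ is read as the integer $0$ or $1$. For $F=F_j$, formula
\eqref{pages} becomes
\begin{multline*}
\Phi_j=3F(1)+\tfrac12F(-2)+2F(1)\epsilon_1+\big(F(-1)-F(1)\big)\epsilon_2\\
+\tfrac12\big(F(-3)-F(1)\big)\epsilon_3+F(-2)\epsilon_4
+\tfrac12F(-4)\epsilon_5 .
\end{multline*}
That is,
$$
\begin{pmatrix}\Phi_1\\ \Phi_2\\ \Phi_3\\ \Phi_4\\ \Phi_5\end{pmatrix}
=\begin{pmatrix}2\\5\\-1\\3\\-6\end{pmatrix}
+2\begin{pmatrix}
1&-1&-1&-1&-1\\
1&0&2&2&4\\
1&-1&-7&-4&-16\\
0&0&9&3&30\\
0&0&-27&-6&-120
\end{pmatrix}
\begin{pmatrix}\epsilon_1\\ \epsilon_2\\ \epsilon_3\\ \epsilon_4\\
\epsilon_5\end{pmatrix}.
$$
Thus $\Phi_1$ is even and $\Phi_3$ is odd, so $\psi$ is odd. The matrix is
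invertible modulo $2$, since its rows $2,5,4,3,1$ determine successively
$\epsilon_1,\epsilon_3,\epsilon_4,\epsilon_2,\epsilon_5$.
\end{proof}

\begin{proof}[Proof of theorem \ref{family}]
(i) implies (ii) by the local conic structure of algebraic sets.

Suppose that $h:(cG(\Gamma),v)\to(X,x)$ is a homeomorphism, with $X$ locally
compact and arc-symmetric. The functions \eqref{functions} on $X$ are Nash
constructible and correspond under $h$ to those of the cone. By lemma
\ref{recover} and the topological invariance of dimension, the set on
which $\psi$ is odd has dimension two near $x$, and the closure of its
two-dimensional part is $h(c\Gamma)$. Proposition \ref{necessary} applies to
$\Gamma$ with each label $\epsilon$ replaced by $A\epsilon$. Since $A$ is
invertible, $\ob(\Gamma)=0$. So (ii) implies (iii).

Suppose that $\ob(\Gamma)=0$, and take $V$, $x$ and the $g_i$ from theorem
\ref{signs}. The fibre of $G(V)\to V$ over $x$ is an algebraic subset.
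Collapse it to a point, by lemma \ref{gluing}. The squared distance to $x$
in $V$ induces on the quotient a continuous semi-algebraic function that
vanishes only at this point. Its small positive levels are homeomorphic
to $G(\Gamma)$. The link does not depend on the choice of such a function
\cite{costekurdyka}, so $G(\Gamma)$ is a link.
\end{proof}

\bigskip
\section{Boundaries that are not links}\label{boundaries}
\medskip

\subsection{The main theorem}

\begin{thm}\label{main}
There are compact connected real algebraic sets $L$ and $L'$ of dimension
three with the following properties.
\begin{enumerate}
\item[(i)] $L$ bounds. More precisely, $L=f\inv(0)$ for a regular function
$f$ on a compact real algebraic set of dimension four, and $f$ is a
trivial fibration over a neighbourhood of $0$.
\item[(ii)] $L'$ and $L\sqcup L'$ are links.
\item[(iii)] $L$ is not a link. Moreover, $(cL,v)$ is not homeomorphic to
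a germ of a locally compact arc-symmetric set.
\end{enumerate}
\end{thm}

\begin{cor}\label{additive}
Let $I$ be a topological invariant of compact real algebraic sets of
dimension at most three, with values in an abelian group. Suppose that $I$
is additive under disjoint union and vanishes on links. Then $I(L)=0$. In
particular no family of such invariants characterizes links, and the
$2^{43}-43$ numbers of \cite{mp2} do not.
\end{cor}

\begin{cor}\label{polyhedron}
The suspension of $L$ is a compact four-dimensional polyhedron that
satisfies all the necessary conditions of \cite{mp2}. It is not locally
homeomorphic to a locally compact set of any constructible category.
\end{cor}

\begin{proof}[Proof of theorem \ref{main} and of the corollaries]
Take $L=G(\Pi)$ and $L'=G(O)$. Then $L\sqcup L'=G(\Pi\sqcup O)$, so (ii) and
(iii) follow from proposition \ref{compute} and theorem \ref{family}. For
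(i), consider the functions \eqref{pentagon} on the unit sphere
$S^2\subset\R^3$, and let $f$ be the pull-back to $G(S^2)$ of the coordinate
$x_3$. Near the equator the zero sets of the $g_j$ are disjoint arcs
transverse to the parallels. Hence $f$ is trivial near $0$, with fibre
$G(\Pi)$.

Corollary \ref{additive} follows from $I(L)=I(L\sqcup L')-I(L')$. The
numbers of \cite{mp2} are additive and vanish on links, see
\cite[Section 4]{mp3}.

Off its two vertices the suspension is locally homeomorphic to the
algebraic set $L\times\R$. At a vertex the conditions of \cite{mp2} are the
same conditions for $L$, which hold because $L$ is algebraic, together
with the vanishing of the above numbers. Finally, every constructible
category consists of arc-symmetric sets
\cite[Proposition 4.6]{parusinski}.
\end{proof}

\subsection{Chord diagrams}
A \emph{chord diagram} is a set of $2m$ points on a circle, grouped in
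pairs called chords. Its \emph{interlace graph} has the chords as vertices,
and two chords are adjacent if their endpoints alternate. By the theorem
of Ghys and Simon \cite{ghyssimon}, a diagram is cut out on a small circle
by the branches of a real analytic plane curve if and only if its
interlace graph has no induced subgraph that is a house, a gem, a domino,
or a cycle of length at least five. Allowing the ambient surface to be
singular produces no new diagrams.

\begin{cor}\label{chords}
Let $(V,x)$ be a real algebraic germ whose link is a circle. Let
$g_1,\dots,g_m$ be regular functions, each of which has exactly two zeros
on the link and changes sign at them. Suppose that the $2m$ zeros are
distinct. Then the chord diagram they form is that of a germ of real
analytic plane curve.
\end{cor}

\begin{proof}
Otherwise, after forgetting some functions, we may suppose that the
interlace graph is one of the forbidden graphs. These are connected, have
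at least five vertices, and have no \emph{split}. A split is a partition of
the vertices into two sets, each with at least two elements, such that the
edges between the sets form a complete bipartite graph on their endpoints.
We show that $\ob(\Gamma)\neq0$ for the signed link $\Gamma$, contrary to
theorem \ref{signs}.

Distinct arcs of $\Gamma$ have distinct labels, since the graph is
connected. Four arcs divide the walls into four consecutive intervals
$I_1,\dots,I_4$. Their labels have sum zero exactly when $I_1\cup I_3$ is a
union of chords. In that case a chord in $I_1\cup I_3$ crosses a chord in
$I_2\cup I_4$ exactly when the first joins $I_1$ to $I_3$ and the second
joins $I_2$ to $I_4$. As there is no split, one of the two unions is a
single chord $c$. So the entries of a proper square form the set $Q_c$ of
the labels of the four arcs adjacent to the ends of $c$.

If $Q_c$ and $Q_{c'}$ had two elements in common, with $c\ne c'$, the four
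ends of $c$ and $c'$ would form at most two intervals. Then $\{c,c'\}$ would
be one side of a split. So they have at most one. Fix $c$, choose three
elements of $Q_c$, and define $\omega$ as in the proof of proposition
\ref{compute}. It vanishes on all boundaries. It equals $1$ on exactly one
of the two walls of $c$ and vanishes on the other walls. Thus
$\omega(z(\Gamma))=1$.
\end{proof}

\subsection{Remarks}

\begin{rem}
The set $L$ can be made pure-dimensional. Add sixteen disjoint copies of
$N_i$ to each $K_i$. This lowers $\varphi$ by $16$ on every page, and so it
changes no $F_j(\varphi)$ modulo $8$. By \eqref{pages} the $\Phi_j$ are
unchanged modulo $4$ on the sectors, and the rest of the proof applies as
it stands.
\end{rem}

\begin{rem}
The conclusion of corollary \ref{additive} holds in every dimension
$n\geq3$, with $L\sqcup S^n$ in place of $L$. Indeed, $\psi$ vanishes on
$cS^n\setminus v$, so the proof that this set is not a link is the same. On
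the other hand, $L\sqcup S^n\sqcup L'$ is a link, as one sees by joining two
algebraic sets at a point.
\end{rem}

\begin{rem}
Corollary \ref{additive} separates two questions that are raised together
in \cite{mp3}. One is whether the numbers of \cite{mp2} detect links, and
we have shown that they do not. The other is whether they are a complete
set of additive invariants in dimension three. Our results leave the
second question open.
\end{rem}

\end{document}
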